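\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Antipodal Lower Bounds on the Domination Number of Hypercubes
and Binary Codes with Covering Radius One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The domination number $\gamma(Q_n)$ of the hypercube is the least size of a
binary code of length $n$ and covering radius $1$. Van Wee proved
$\gamma(Q_n)\ge 2^n/n$ for even $n$. For multiples of $6$, Wu and Chen raised
this by a factor $1+(2+o(1))n^{-2}$. We obtain the factor $1+(2-o(1))n^{-3/2}$
for all $n\equiv2\pmod4$, and the factor $1+(4-o(1))n^{-2}$ for
$n\equiv0\pmod{12}$. The bounds are explicit, and they exceed that of Wu and Chen
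for every multiple of $6$ from $18$ on. For $n\equiv1\pmod4$ we raise the sphere
covering bound by a factor $1+(4-o(1))n^{-3/2}$. In particular,
$\gamma(Q_{10})\ge109$, $\gamma(Q_{13})\ge639$ and $\gamma(Q_{18})\ge14950$.
\end{abstract}

\section{Introduction}

How few vertices can dominate the $n$-dimensional hypercube $Q_n$? In coding
theory this is the problem of binary covering codes of radius $1$, for which
\cite{CHLL} is the standard reference.

The vertex set $V$ of $Q_n$ consists of the subsets of $\{1,\dots,n\}$. We write
$u+v$ for the symmetric difference, so that $u$ and $v$ are adjacent when
$|u+v|=1$. The complement $\bar v$ is the \emph{antipode} of $v$, and $N[v]$
consists of $v$ and its $n$ neighbors. A set $D\subseteq V$ is
\emph{dominating} if it meets every $N[v]$, and $\gamma(Q_n)$ is the least size
of such a set. Throughout, $D$ is a dominating set and its elements are called
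\emph{codewords}. For a real number $r$ we put $r_+=\max(r,0)$.

\begin{definition}
Let $m_v=|N[v]\cap D|$. The \emph{excess} at $v$ is $\delta_v=m_v-1$, and the
excess on $S\subseteq V$ is $\delta_S=\sum_{v\in S}\delta_v$.
\end{definition}

Since $\delta_V=(n+1)|D|-2^n$, we have the sphere covering bound
$\gamma(Q_n)\ge2^n/(n+1)$. Van Wee \cite{vW} used the parity of $\delta_{N[v]}$
to show $\gamma(Q_n)\ge2^n/n$ for even $n$. Habsieger \cite{Hab} found further
congruences, and Wu and Chen \cite{WC} deduced from them that
\begin{equation}\label{eq:WC}
\gamma(Q_n)\ge\frac{(n-2)2^n}{n^2-2n-2}
=\frac{2^n}{n}\Bigl(1+\frac{2}{n^2-2n-2}\Bigr)\qquad\text{if }6\mid n.
\end{equation}
This is the best general bound for multiples of $6$ that we know of. Bounds for
individual small $n$ are tabulated by K\'eri \cite{Keri}, and Gijswijt and Polak
\cite{GP} have improved a number of them by semidefinite programming.

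We need the known congruences in the following form. The function $s$ is, outside
$D$, one half of the \emph{surfeit} of \cite{WC}.

\begin{theorem}[van Wee \cite{vW}, Habsieger \cite{Hab}]\label{thm:cong}
Let $f$ be the indicator function of $D$ and put
$s(v)=\frac12(\delta_{N[v]}-1-f(v))$. If $n$ is even, then $s$ takes integer
values. If $6\mid n$, then $\sum_{u\in N[v]}s(u)\equiv2\pmod3$ for every $v\in V$.
\end{theorem}

Here is a short proof. For $\varphi:V\to\mathbb R$ define
\begin{equation}
(B\varphi)(v)=\sum_{u\in N[v]}\varphi(u),\qquad (J\varphi)(v)=\varphi(\bar v).
\end{equation}
Then $\delta=Bf-1$ and $2s=B^2f-f-(n+2)$. The operator $B$ is a sum of $n+1$
commuting translations, each of which squares to the identity. Hence
$B^2f\equiv(n+1)f\pmod2$, which gives the first claim. Also
$B^3f\equiv Bf\pmod 3$, so $2Bs\equiv-(n+1)(n+2)\pmod3$, which gives the second.

Our main notion records how the neighborhood of a codeword meets those of the
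other codewords. Note that two distinct vertices $x,x'\in N[c]$ lie in exactly
two closed neighborhoods, namely $N[c]$ and $N[c+x+x']$.

\begin{definition}
For $c\in D$, the \emph{overlap graph} $G_c$ has vertex set
$\{x\in N[c]:\delta_x\ge1\}$, and distinct vertices $x,x'$ are adjacent in $G_c$
if $c+x+x'\in D$. We call $c$ \emph{solitary} if $G_c$ has no vertices, and we
write $L$ for the set of solitary codewords.
\end{definition}

The map $c'\mapsto c+c'+x$ is a bijection from $(N[x]\cap D)\setminus\{c\}$ onto
the neighbors of $x$ in $G_c$. Thus $x$ has degree $\delta_x=m_x-1\ge1$ in $G_c$.

The congruences above are local. We add a global constraint, which comes from the
joint eigenvalues of $B$ and the antipodal map $J$. Inequalities of this kind
belong to Delsarte's linear programming method \cite{Del}. For a single-error-correcting
code, \eqref{eq:F1} below gives the packing bound $2^n/(n+3)$ of Best and Brouwer
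\cite{BB}, and the same spectrum underlies the study of codes that meet van Wee's
bound in \cite{BER}. Applied to $f$ itself, such inequalities control only
$\sum_v\delta_v^2$, which can be about $n$ times $\delta_V$. We therefore give
each codeword a weight that decreases as its overlap graph grows, in the spirit of
the Caro--Wei bound \cite{Caro,Wei}. This reduces the loss from order $n$ to
order $\sqrt n$. The resulting bounds are Theorems \ref{thm:2}--\ref{thm:1}.

\section{Generalities}

Let $G$ be a graph with $t$ vertices, none of them isolated, and let $m_x$ be the
degree of $x$ plus one. Put $p=\sum_x1/m_x$ and
\begin{equation}
d=\sum_x(m_x-1),\qquad e=\sum_x\frac{m_x-1}{m_x},\qquad
y=\sum_x\frac{m_x-2}{m_x},\qquad z=p-1.
\end{equation}
Then $y=t-2p$, $e=y+z+1$ and $t=y+2z+2$. For $G=G_c$ we write
$t_c,d_c,e_c,y_c,z_c$. If $c$ is solitary, then $t_c=d_c=e_c=y_c=0$ and $z_c=-1$.

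\begin{lemma}\label{lem:graph}
If $t>0$, then $y\ge0$, $z\ge0$ and
\begin{equation}\label{eq:graph}
d-2\le y^2+3y+2z+2z\min(y,1).
\end{equation}
In all cases, $d\le e(e+1)$.
\end{lemma}

\begin{proof}
Let $t>0$. Since $2\le m_x\le t$, we have $y\ge0$, $p\ge1$ and
\[
0\le\sum_x\frac{(m_x-2)(t-m_x)}{m_x}=t(y+1)-d.
\]
So $d-2\le y^2+3y+2z+2yz\le(y+z)(y+z+3)=e(e+1)-2$. This proves the last
assertion, which is trivial for $t=0$. For \eqref{eq:graph} it remains to show
$d-2\le y^2+3y+4z$, or equivalently
\begin{equation}\label{eq:cyc}
d-2t+2\le y^2+y.
\end{equation}

If $G$ is a forest, the left side is at most $0$. Otherwise, delete vertices of
degree at most $1$ until none remain. This does not decrease $d-2t$ and does not
increase $y=\sum_x(1-2/m_x)_+$. So we may assume that $m_x\ge3$ for all $x$. Put
\[
y_x=1-\frac2{m_x}\ge\frac13,\qquad \xi_x=\frac2{m_x}-\frac2t=\frac{2(t-m_x)}{tm_x}\ge0 .
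\]
Expanding $y^2=(\sum_xy_x)^2$ gives
\[
y^2=\sum_xm_xy_x^2-\sum_{xx'\in E(G)}(y_x-y_{x'})^2
+\sum_xy_x\sum_{x'\ne x,\ xx'\notin E(G)}y_{x'} .
\]
The first sum equals $d-3t+4p$. For an edge $xx'$ with $m_x\le m_{x'}$ we have
$0\le y_{x'}-y_x\le\xi_x$. Moreover $(m_x-1)\xi_x\le2-2/m_x=1+y_x$. Hence the
second sum is at most $\sum_x(m_x-1)\xi_x^2\le\sum_x(1+y_x)\xi_x$. In the last
term, the inner sum is at least $(t-m_x)/3\ge\xi_x$. Therefore
\[
y^2\ge d-3t+4p-\sum_x\xi_x=d-3t+2p+2=d-2t+2-y,
\]
which is \eqref{eq:cyc}.
\end{proof}

Each $x$ with $\delta_x\ge1$ is a vertex of exactly $m_x$ overlap graphs. Define
\begin{equation}
X=n|D|-2^n=\delta_V-|D|,\qquad Y=\sum_{x\in V}(\delta_x-1)_+ .
\end{equation}
Then
\begin{equation}\label{eq:sums}
\sum_{c\in D}e_c=\delta_V,\qquad\sum_{c\in D}(y_c+z_c)=X,\qquad\sum_{c\in D}y_c=Y.
\end{equation}
Van Wee's bound says that $X\ge0$ for even $n$. The next lemma follows his count
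and keeps track of what it discards.

\begin{lemma}\label{lem:vW}
If $n$ is even, then $X\ge Y+\frac2{3n}\sum_{c\in D}t_cz_c\ge Y$.
\end{lemma}

\begin{proof}
For $v\notin D$, let $j_v$ be the number of $x\in N[v]$ with $\delta_x\ge1$. By
Theorem \ref{thm:cong}, $\delta_{N[v]}$ is odd, so $j_v\ge1$. There are
$\delta_V-Y$ vertices $x$ with $\delta_x\ge1$, and each has
$|N[x]\setminus D|=n-\delta_x$. Since $|V\setminus D|=n|D|-\delta_V$, we get
\begin{equation}\label{eq:W}
\sum_{v\notin D}(j_v-1)=n(\delta_V-Y)-\delta_V-(n|D|-\delta_V)=n(X-Y).
\end{equation}

Consider the ordered triples $(c,x,x')$ in which $c\in D$ and $x,x'$ are distinct
nonadjacent vertices of $G_c$. Give such a triple the mass $1/m_x$, and assign it
to the vertex $v=c+x+x'\notin D$. The triples with a given $c$ have total mass
$\sum_x(t_c-m_x)/m_x=t_cz_c\ge0$.

Now fix $v\notin D$. In a triple assigned to $v$, both $x$ and $x'$ are among the
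$j_v$ vertices counted above, and $c\in N[x]\cap D$. Once $x$ is chosen, each of
$x'$ and $c$ determines the other, so there are at most $\min(j_v-1,m_x)$ triples.
As $m_x\ge2$, the mass assigned to $v$ is at most
\[
j_v\min\Bigl(\frac{j_v-1}2,\,1\Bigr)\le\frac32(j_v-1).
\]
Summing over $v$ and using \eqref{eq:W} proves the lemma.
\end{proof}

We can now choose the weights. For a real parameter $a\ge\sqrt{10}$ and $c\in D$, put
\begin{equation}
R_c=ay_c+2z_c+\frac{2(a-2)}{3a^2}\,t_cz_c .
\end{equation}
Thus $R_c=-2$ for $c\in L$, and $R_c\ge0$ otherwise. If $n$ is even and $a^2\ge n$,
then \eqref{eq:sums} and Lemma \ref{lem:vW} give
\begin{equation}\label{eq:budget}
\sum_{c\in D}R_c=2X+(a-2)\Bigl(Y+\frac2{3a^2}\sum_{c\in D}t_cz_c\Bigr)\le aX.
\end{equation}

\begin{lemma}\label{lem:weight}
Let $c\in D\setminus L$ and $w_c=a^2/(a^2+R_c)$. Then $0<w_c\le1$ and
\begin{equation}\label{eq:cost}
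(d_c-2)w_c^2+a^2(1-w_c)^2+2a^2(1-2w_c)_+\le R_c .
\end{equation}
\end{lemma}

\begin{proof}
We omit the subscript $c$ and put $\eta=\min(y,1)$. Then $y\ge\eta\ge\eta^2$ and
$t\ge3\eta+2z$, so
\[
R\ge ay+2z+\frac{2(a-2)}{a^2}\eta z+\frac{4(a-2)}{3a^2}z^2,\qquad
\frac{R^2}{a^2}\ge y^2+\frac4a\eta z+\frac4{a^2}z^2 .
\]
Together with \eqref{eq:graph}, this gives
\[
R+\frac{R^2}{a^2}-(d-2)\ge(a-3)\eta^2-\frac{2(a-1)(a-2)}{a^2}\eta z
+\frac{4(a+1)}{3a^2}z^2 .
\]
The quadratic form on the right is positive definite. Indeed, with
$\varepsilon=a-3>1/9$,
\[
4a^2(a-3)(a+1)-3(a-1)^2(a-2)^2
=\varepsilon^4+22\varepsilon^3+93\varepsilon^2+108\varepsilon-12>0 .
\]
Writing $r=R/a^2\ge0$, we therefore have $d-2\le a^2(r+r^2)$ and $w=1/(1+r)$. The
left side of \eqref{eq:cost} is at most
\[
a^2\,\frac{r+2r^2+2(r^2-1)_+}{(1+r)^2}\le a^2\,\frac{r+2r^2+r^3}{(1+r)^2}=R,
\]
because $r^3-2r^2+2\ge22/27$ for all $r\ge0$.
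\end{proof}

Given nonnegative weights $(w_c)_{c\in D}$, let $\varphi:V\to\mathbb R$ equal $w_c$
at $c\in D$ and $0$ elsewhere, and let $\sigma=\sum_cw_c$. We use the inner product
$\ip\varphi\psi=\sum_v\varphi(v)\psi(v)$.

\begin{lemma}\label{lem:fourier}
We have
\begin{equation}\label{eq:CS}
\|B\varphi\|^2\le\sum_{c\in D}(n+1+d_c)w_c^2 .
\end{equation}
Moreover, according to the residue of $n$ modulo $4$,
\begin{align}
\|B\varphi\|^2-2\ip\varphi{J\varphi}-2\|\varphi\|^2&\ge(n-1)(n+3)\,\sigma^2/2^n
&&\text{if }n\equiv1,\label{eq:F1}\\
\|B\varphi\|^2-2\ip{B\varphi}{J\varphi}-3\|\varphi\|^2&\ge(n^2-4)\,\sigma^2/2^n
&&\text{if }n\equiv2,\label{eq:F2}\\
\|B\varphi\|^2+2\ip{B\varphi}{J\varphi}-3\|\varphi\|^2&\ge n(n+4)\,\sigma^2/2^n
&&\text{if }n\equiv0.\label{eq:F0}
\end{align}
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $(B\varphi)(x)^2\le m_x\sum_{c\in N[x]\cap D}w_c^2$. Summing
over $x$ and using $\sum_{x\in N[c]}m_x=n+1+d_c$ gives \eqref{eq:CS}.

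The functions $\chi_A(v)=2^{-n/2}(-1)^{|A\cap v|}$, for $A\subseteq\{1,\dots,n\}$,
form an orthonormal basis. They are eigenfunctions of $B$ and $J$, with eigenvalues
$\mu=n+1-2|A|$ and $j=(-1)^{|A|}$, and $\mu\equiv n+j\pmod4$. The left sides of
\eqref{eq:F1}, \eqref{eq:F2} and \eqref{eq:F0} have the form
$\sum_A\lambda_A\ip\varphi{\chi_A}^2$, where $\lambda_A$ is respectively
\[
\mu^2-2j-2,\qquad(\mu-j)^2-4,\qquad(\mu+j)^2-4 .
\]
In each case $\lambda_A\ge0$. For $n\equiv1$, either $j=-1$ or $\mu\equiv2\pmod4$.
For $n\equiv2$ we have $\mu-j\equiv2\pmod4$, and for $n\equiv0$ we have
$\mu+j\equiv2\pmod4$. The right sides are the terms with $A=\emptyset$.
\end{proof}

For even $n$ we still have to estimate $\ip{B\varphi}{J\varphi}$. Here we use that
$D$ also dominates the antipodes of its own codewords.

\begin{lemma}\label{lem:anti}
Let $n\ge2$. If $w_c\le1$ for all $c\in D$, then
\begin{equation}\label{eq:low}
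\ip{B\varphi}{J\varphi}\ge\sum_{c\in D}\bigl(2w_c-1-n(1-2w_c)_+\bigr).
\end{equation}
If $w_c\le1$ for $c\notin L$, and $w_c=\omega$ for $c\in L$, where $\omega^2\le2$, then
\begin{equation}\label{eq:up}
\ip{B\varphi}{J\varphi}\le2\sum_{c\in D}w_c^2+Y-\omega^2|L| .
\end{equation}
\end{lemma}

\begin{proof}
Let $H$ be the graph on $D$ in which $c$ and $c'$ are adjacent when
$c'\in N[\bar c]$. This relation is symmetric and has no loops. The degree of $c$
is $h_c=m_{\bar c}$, so $1\le h_c\le n+1$, and
\[
\ip{B\varphi}{J\varphi}=2\sum_{cc'\in E(H)}w_cw_{c'} .
\]
If all weights are at most $1$, then $w_cw_{c'}\ge w_c+w_{c'}-1$. Hence
$\ip{B\varphi}{J\varphi}\ge\sum_ch_c(2w_c-1)$, and \eqref{eq:low} follows.

Since $\sum_c(h_c-2)_+\le Y$, for \eqref{eq:up} it suffices to show that each
component $K$ of $H$ satisfies
\begin{equation}\label{eq:comp}
2\sum_{cc'\in E(K)}w_cw_{c'}\le\sum_{c\in K}\bigl(2w_c^2+(h_c-2)_+\bigr)-\omega^2|K\cap L| .
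\end{equation}
If $c\in L$ and $c'$ is adjacent to $c$, then $\overline{c'}\in N[c]$, so
$h_{c'}=1$. A component that contains a solitary codeword is therefore a star
centered at it. This leaves three cases.

\smallskip\noindent\textbf{Case 1.} $K\cap L=\emptyset$. The left side of
\eqref{eq:comp} is at most $\sum_{c\in K}h_cw_c^2$, and
$h_cw_c^2\le2w_c^2+(h_c-2)_+$.

\smallskip\noindent\textbf{Case 2.} $K\cap L=\{c\}$. Then $K$ is a star with $h=h_c$
leaves $c'$. For each leaf, $2\omega w_{c'}\le2w_{c'}^2+\omega^2/2$. Also
$h\omega^2/2\le\omega^2+(h-2)_+$, because $\omega^2\le2$. These give \eqref{eq:comp}.

\smallskip\noindent\textbf{Case 3.} $|K\cap L|\ge2$. Then $K$ is a single edge with
both ends in $L$, and both sides of \eqref{eq:comp} equal $2\omega^2$.
\end{proof}

We are ready for the main results. In each proof, $D$ is a minimum dominating set.

\begin{theorem}\label{thm:2}
If $n\equiv2\pmod4$ and $n\ge10$, then
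\[
\gamma(Q_n)\ge\frac{2^n}{n-\theta_n},\qquad\text{where}\quad
\theta_n=\frac{2(n-2)}{(n+2)\sqrt n-n+2}.
\]
In particular, $\gamma(Q_n)>\frac{2^n}{n}\bigl(1+2n^{-3/2}\bigr)$ for all such $n\ge22$.
\end{theorem}

\begin{proof}
Let $a=\sqrt n$. Take $w_c$ from Lemma \ref{lem:weight} for $c\notin L$, and
$w_c=1$ for $c\in L$. Then \eqref{eq:cost} holds for every codeword, both sides
being $-2$ when $c\in L$. Expanding $(\sigma-2^n/(n+2))^2\ge0$ gives
\[
(n^2-4)\frac{\sigma^2}{2^n}\ge2(n-2)\sigma-\frac{n-2}{n+2}\,2^n .
\]
Insert this, \eqref{eq:CS} and \eqref{eq:low} into \eqref{eq:F2}. Collecting the
terms that belong to each codeword, we obtain
\[
\sum_{c\in D}\Bigl((d_c-2)w_c^2+n(1-w_c)^2+2n(1-2w_c)_+\Bigr)
\ge(n-2)|D|-\frac{n-2}{n+2}\,2^n=\frac{n-2}{n+2}\,(2|D|+X).
\]
By \eqref{eq:cost} and \eqref{eq:budget}, the left side is at most $\sqrt n\,X$.
Hence $X\ge\theta_n|D|$, that is, $(n-\theta_n)|D|\ge2^n$. Finally,
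$\theta_n\ge2/\sqrt n$ is equivalent to $n-2\ge4\sqrt n$, which holds for $n\ge22$.
\end{proof}

When $4\mid n$, the antipodal inequality shows instead that solitary codewords are
rare. This is what we need in order to exploit the congruence modulo $3$ at almost
every vertex.

\begin{theorem}\label{thm:0}
If $n$ is a positive multiple of $12$, then
\[
\gamma(Q_n)\ge\frac{2^n}{n}\Bigl(1+\frac{4}{(n+1)(n+2+3\kappa_n)}\Bigr),
\qquad\text{where}\quad\kappa_n=\frac{n\sqrt{n+4}+n-4}{n+8}<\sqrt n+1 .
\]
\end{theorem}

\begin{proof}
The estimate for $\kappa_n$ follows from $\sqrt{n+4}\le\sqrt n+2/\sqrt n$. Let
$a=\sqrt{n+4}$. Take $w_c$ from Lemma \ref{lem:weight} for $c\notin L$, and
$w_c=\omega=(n+4)/n$ for $c\in L$. Then $\omega^2\le16/9<2$. We have
\[
n(n+4)\frac{\sigma^2}{2^n}\ge2(n+4)\sigma-\frac{n+4}{n}\,2^n
=(n+4)\Bigl(2\sigma-|D|+\frac Xn\Bigr).
\]
Inserting this, \eqref{eq:CS} and \eqref{eq:up} into \eqref{eq:F0} gives
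\[
\sum_{c\in D}\Bigl((d_c-2)w_c^2+(n+4)(1-w_c)^2\Bigr)-2\omega^2|L|+2Y
\ge\Bigl(1+\frac4n\Bigr)X .
\]
For $c\notin L$ the summand is at most $R_c$, by \eqref{eq:cost}. For $c\in L$ the
summand minus $2\omega^2$ equals $-4-16/n=R_c-(2+16/n)$. By \eqref{eq:budget} and
$Y\le X$, it follows that $(2+16/n)|L|\le(a+1-4/n)X$. In other words,
\begin{equation}\label{eq:L}
2|L|\le\kappa_nX .
\end{equation}

Now consider the integer-valued function $s$ of Theorem \ref{thm:cong}. For
$v\notin D$ we have $s(v)\ge-\frac12$, so $s(v)\ge0$. For $c\in D$ we have
$s(c)=d_c/2-1$. Thus $s=-1$ on $L$ and $s\ge0$ elsewhere. Also
\[
2\sum_vs(v)=(n+1)\delta_V-2^n-|D|=(n+2)X .
\]
If $N[x]$ does not meet $L$, then $(Bs)(x)\ge0$, and Theorem \ref{thm:cong} forces
$(Bs)(x)\ge2$. Each of the other $(n+1)|L|$ vertices $x$ has exactly one codeword
in $N[x]$, so $(Bs)(x)\ge-1$. Summing over all $x$ yields
\[
\frac{(n+1)(n+2)}2\,X\ge2\cdot2^n-3(n+1)|L| .
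\]
With \eqref{eq:L} this gives $(n+1)(n+2+3\kappa_n)X\ge4\cdot2^n$, and the theorem
follows from $n|D|=2^n+X$.
\end{proof}

The method also applies to half of the odd dimensions, where it needs no congruence.

\begin{theorem}\label{thm:1}
If $n\equiv1\pmod4$ and $n\ge5$, then
\[
\gamma(Q_n)\ge\frac{2^n}{n+1-\theta_n'},\qquad\text{where}\quad
\theta_n'=\frac{4\sqrt{n-1}-2}{n+4-2\sqrt{n-1}} .
\]
\end{theorem}

\begin{proof}
Take $w_c=1/(n-1+d_c)$. Since $\ip\varphi{J\varphi}\ge0$, inequalities
\eqref{eq:CS} and \eqref{eq:F1} give $\sigma\ge(n-1)(n+3)\sigma^2/2^n$. Hence
\[
2^n\ge(n-1)(n+3)\sigma=(n+3)\sum_{c\in D}\Bigl(1-\frac{d_c}{n-1+d_c}\Bigr).
\]
Put $b=2\sqrt{n-1}-1$. By Lemma \ref{lem:graph} and the AM--GM inequality,
\[
\frac{d_c}{n-1+d_c}\le\frac{e_c(e_c+1)}{n-1+e_c(e_c+1)}
=\frac{e_c}{\frac{n-1}{e_c+1}+(e_c+1)-1}\le\frac{e_c}{b}.
\]
By \eqref{eq:sums}, we get $(n+1)|D|-\delta_V=2^n\ge(n+3)(|D|-\delta_V/b)$. This
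rearranges to $\delta_V\ge\frac{2b}{n+3-b}|D|=\theta_n'|D|$, as required.
\end{proof}

\begin{corollary}\label{cor}
Theorems \ref{thm:2} and \ref{thm:0} are strictly stronger than \eqref{eq:WC} for
every multiple $n\ge18$ of $6$. In particular,
\[
\gamma(Q_{18})\ge14950,\qquad\gamma(Q_{24})\ge701863,\qquad\gamma(Q_{30})\ge36250875 .
\]
Moreover, $\gamma(Q_{10})\ge109$, $\gamma(Q_{13})\ge639$, $\gamma(Q_{14})\ge1214$
and $\gamma(Q_{17})\ge7746$.
\end{corollary}

\begin{proof}
The bound \eqref{eq:WC} equals $2^n/(n-\frac2{n-2})$. For $n\ge10$ we have
$\sqrt n\le n/3$, so $(n+2)\sqrt n-n+2<(n-2)^2$ and $\theta_n>\frac2{n-2}$. This
settles $n\equiv6\pmod{12}$. For $12\mid n$ we need
$(n+1)(n+2+3\kappa_n)<2(n^2-2n-2)$. At $n=24$ this reads $994.52\ldots<1052$. For
$n\ge36$ it follows from $\kappa_n<n/6+1$. The numerical values are obtained by
substituting into Theorems \ref{thm:2}--\ref{thm:1} and rounding up.
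\end{proof}

\section{Conclusion}

For $n\equiv6\pmod{12}$, the relative gain over van Wee's bound is now of order
$n^{-3/2}$ instead of $n^{-2}$, and it holds for all $n\equiv2\pmod4$. For
$n\equiv0\pmod{12}$, the gain in \eqref{eq:WC} is asymptotically doubled. Table 1 in
the appendix lists some values. At $n=12$, Theorem \ref{thm:0} gives only $347$, so
the bound $348$ of \cite{WC} is not improved.

We have not determined the optimal order of the gain. For $n=2^k+2$, the product of
a Hamming code with $Q_3$ shows that $\gamma(Q_n)\le2^n/(n-2)$. So $\theta_n$ in
Theorem \ref{thm:2} cannot be replaced by anything larger than $2$, and the exponent
$3/2$ cannot be lowered below $1$. Whether $\theta_n$ can be replaced by a positive
constant remains open.

For $12\mid n$, the constant $4$ matches what is known one dimension lower. Honkala's
bound for length $n-1\equiv5\pmod6$ is $\gamma(Q_{n-1})\ge\frac{2^{n-1}}n(1+(4+o(1))n^{-2})$
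\cite{Hon}. Since $\gamma(Q_n)\le2\gamma(Q_{n-1})$, any larger constant in Theorem
\ref{thm:0} would improve that bound as well.

\section*{Appendix}

\begin{table}[ht]
\centering
\begin{tabular}{|r|r|c|r|c|}
\hline
$n$ & earlier bound & source & this paper & theorem\\ \hline
10 & 107 & \cite{Keri} & 109 & \ref{thm:2}\\
13 & 598 & \cite{Keri} & 639 & \ref{thm:1}\\
14 & 1172 & \cite{Hab} & 1214 & \ref{thm:2}\\
17 & 7419 & \cite{Keri} & 7746 & \ref{thm:1}\\
18 & 14666 & \cite{WC} & 14950 & \ref{thm:2}\\
24 & 701709 & \cite{WC} & 701863 & \ref{thm:0}\\
30 & 35876816 & \cite{WC} & 36250875 & \ref{thm:2}\\ \hline
\end{tabular}
\caption{Lower bounds on $\gamma(Q_n)$. The second column does not include the
numerical improvements of \cite{GP}, with which we have not made an
entry-by-entry comparison.}
\end{table}

\end{document}
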